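\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\DeclareMathOperator\LIP{LIP}
\DeclareMathOperator\KR{KR}
\let\leq\leqslant
\let\geq\geqslant

\title{\textbf{The number of combinatorial types\\ of Lipschitz polytopes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A metric on $X=\{1,\dots,n+1\}$ defines the $n$-dimensional polytope of
1-Lipschitz functions on $X$, taken modulo constants. Vershik proposed to
classify metrics by the combinatorial type of this polytope. Gordon and Petrov
showed that the logarithm of the number of classes has order between $n^2$ and
$n^3\log n$. We prove that the number of classes is $3^{n^3/2+O(n^{7/3})}$, and
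that the same holds for generic metrics alone. The construction also shows that
the product of simplices $\Delta^{k-1}\times\Delta^{l-1}$ has
$\binom{k+l}{k}^{(1+o(1))kl}$ regular triangulations when both $k$ and $l$ tend
to infinity.
\end{abstract}

\section{Introduction}

Let $\rho$ be a metric on the set $X=\{1,\dots,N\}$, where $N=n+1$. Its
\emph{Lipschitz polytope} is
\[
\LIP(X)=\{f\colon X\to\mathbb R \mid f(N)=0,\
f(x)-f(y)\leq\rho(x,y)\text{ for all }x,y\}.
\]
The dual polytope $\KR(X)$ lies in the space of signed measures of total mass
zero. It is the unit ball of the Kantorovich--Rubinstein norm, and it equals
the convex hull of the points
\[
e_{x,y}=\frac{\delta_x-\delta_y}{\rho(x,y)},\qquad x\ne y.
\]
We identify an oriented graph on $X$ with its set of edges; loops are not
allowed. A proper face $\alpha$ of $\KR(X)$ is recorded by the oriented graph
$D(\alpha)=\{(x,y): e_{x,y}\in\alpha\}$. The following notions come from
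\cite{GP}.

\begin{defn}
Two metrics on $X$ have the same \emph{type} (are Lipschitz combinatorially
equivalent) if they give the same collection of graphs $D(\alpha)$. An oriented
graph is \emph{admissible} if it is contained in one of the graphs $D(\alpha)$.
\end{defn}

\begin{defn}
A metric is \emph{strict} if the triangle inequality is strict for any three
distinct points. It is \emph{generic} if, in addition, $\KR(X)$ is simplicial.
\end{defn}

Write $V(n)$ for the number of types of all metrics on $X$, and $V_g(n)$ for
the number of types of generic ones. The classification of metrics by type was
proposed by Vershik \cite{V}. Gordon and Petrov \cite{GP} showed that all
generic metrics give the same $f$-vector, and that
\begin{equation}\label{old}
c_1n^2\leq\log V_g(n)\leq\log V(n)\leq c_2n^3\log(n+1)
\end{equation}
with absolute constants $c_1,c_2>0$. Delucchi, K\"uhne and M\"uhlherr
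\cite{DKM} studied the fan formed by the types and enumerated the generic types
on at most six points; for instance, $V_g(5)=17\,695\,320$. We know of no
earlier improvement of \eqref{old}.

Our main result replaces \eqref{old} by an asymptotic formula.

\begin{thm}\label{types}
As $n\to\infty$,
\[
\frac{n^3}{2}-O(n^{7/3})\leq\log_3V_g(n)\leq\log_3V(n)
\leq\frac{n^3}{2}+O(n^2\log n).
\]
\end{thm}

The constant has the following origin. There are about $n^2/2$ distances, and
there are $3^N$ ways to declare each point a source, a sink, or neither. A
choice with equally many sources and sinks gives a transportation problem. The
upper bound says, roughly, that it is enough to know for each pair of points
how many of these problems use it in their solution. For the lower bound we fix
$O(n^{4/3})$ distances in a special way. Almost every other distance can then
be moved, independently of the rest, through $3^{n-O(n^{1/3})}$ thresholds, and
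at each threshold one of the problems changes its solution.

The same construction applies to the number $R(k,l)$ of regular triangulations
of the product of simplices $\Delta^{k-1}\times\Delta^{l-1}$.

\begin{thm}\label{product}
There is an absolute constant $C$ such that for all $2\leq k\leq l$
\[
\left(1-C\sqrt{\frac{\log k}{k}}\right)kl\log\binom{k+l}{k}
\leq\log R(k,l)\leq(k-1)(l-1)\log\binom{k+l-2}{k-1}.
\]
In particular, $R(n,n)=4^{(1+o(1))n^3}$.
\end{thm}

The new part here is the lower bound. The closest earlier result is due to
Allamigeon, Chen, Gaubert and Goaoc \cite{ACGG}, who found the asymptotics of
$\log R(k,l)$ for \emph{fixed} $k$. We compare the two results in
section~\ref{triang}.

\section{Admissible graphs and shortest matchings}

Admissible graphs were described in \cite{GP} by linear inequalities. We recall
this description and put it in a form suited to counting.

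The \emph{length} of an oriented graph $G$ is
$\rho(G)=\sum_{(x,y)\in G}\rho(x,y)$. For disjoint sets $S,T\subset X$ of equal
size, a \emph{matching from $S$ to $T$} is a graph $\{(x,\pi(x)):x\in S\}$,
where $\pi\colon S\to T$ is a bijection.

\begin{thm}[{\cite[Theorems 3 and 5]{GP}}]\label{known}
1) For an oriented graph $G$ the following are equivalent:

(i) $G$ is admissible;

(ii) some 1-Lipschitz function $f$ satisfies $f(x)-f(y)=\rho(x,y)$ for all
$(x,y)\in G$;

(iii) whenever $(x_1,y_1),\dots,(x_m,y_m)\in G$, the points $x_i$ are distinct
and the points $y_i$ are distinct, we have (with $y_{m+1}=y_1$)
\begin{equation}\label{cyclic}
\sum_{i=1}^m\rho(x_i,y_i)\leq\sum_{i=1}^m\rho(x_i,y_{i+1}).
\end{equation}

2) A matching from $S$ to $T$ is admissible if and only if it is a shortest
matching from $S$ to $T$.

3) A strict metric is generic if and only if the shortest matching from $S$ to
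$T$ is unique for all disjoint $S,T$ of equal size.
\end{thm}

The maximal admissible graphs are the graphs of the facets, and every proper
face is an intersection of facets. Hence two metrics have the same type exactly
when they have the same admissible graphs.

For metrics that are not strict we need a slightly larger class than matchings.

\begin{defn}
An oriented graph is \emph{thin} if all its indegrees and outdegrees are at
most 1. Its \emph{boundary} is the signed measure
$\partial G=\sum_{(x,y)\in G}(\delta_x-\delta_y)$.
\end{defn}

Let $\mathcal B$ be the set of boundaries of thin graphs on $X$. All their
coefficients are $0$ or $\pm1$, so $|\mathcal B|\leq3^N$. For $\mu\in\mathcal B$
let $d_\rho(\mu)$ be the least length of a thin graph with boundary $\mu$, and
let $U_\rho(\mu)$ be the union of all thin graphs attaining this minimum.

\begin{lemma}\label{thin}
For a thin graph $G$ with boundary $\mu$ the following are equivalent:
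(a)~$G$ is admissible; (b)~$\rho(G)=d_\rho(\mu)$; (c)~$G\subset U_\rho(\mu)$.
Moreover, the graphs $U_\rho(\mu)$, $\mu\in\mathcal B$, determine the type of
$\rho$.
\end{lemma}

\begin{proof}
Let $G$ be admissible, and take $f$ as in condition (ii) of
Theorem~\ref{known}. For any thin $G'$ with boundary $\mu$,
\begin{equation}\label{dual}
\rho(G)=\int f\,d\mu=\sum_{(x,y)\in G'}\bigl(f(x)-f(y)\bigr)\leq\rho(G').
\end{equation}
So (a) implies (b).

If $G$ is not admissible, then \eqref{cyclic} fails for some of its edges
$(x_i,y_i)$. Replace them by the pairs $(x_i,y_{i+1})$ and discard loops. The
new graph is thin, has boundary $\mu$, and is shorter than $G$. So (b) implies
(a).

Now take an admissible thin graph with boundary $\mu$, which exists by what we
have just shown, and its function $f$. For every $G'$ of length $d_\rho(\mu)$
equality holds in \eqref{dual}, so $f(x)-f(y)=\rho(x,y)$ on all edges of $G'$.
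Thus $U_\rho(\mu)$ is admissible, and (c) implies (a). Clearly (b) implies (c).

Finally, the edges in condition (iii) of Theorem~\ref{known} form a thin graph.
Hence an arbitrary graph is admissible if and only if all its thin subgraphs
are, and by (c) this depends only on the graphs $U_\rho(\mu)$.
\end{proof}

\section{Zigzags}

From now on we use the natural order on $X=\{1,\dots,N\}$.

\begin{defn}
Let $S=\{x_1<\dots<x_m\}$ and $T=\{y_1<\dots<y_m\}$ be disjoint non-empty
subsets of $X$. The \emph{zigzag} $Z(S,T)$ is the non-oriented path
$x_1y_1x_2y_2\dots x_my_m$; we say that it goes from $x_1$ to $y_m$. The
matching $\{(x_i,y_i)\}$ from $S$ to $T$ is called \emph{monotone}.
\end{defn}

The edges of $Z(S,T)$ split into two monotone matchings: one from $S$ to $T$,
and one from $S\setminus\{x_1\}$ to $T\setminus\{y_m\}$. If several zigzags lie
in disjoint intervals of $X$, then writing them one after another from left to
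right gives a zigzag again. We call it their \emph{concatenation}.

The next statement is the rearrangement inequality, which plays a similar role
in \cite[section 4]{GP}.

\begin{claim}\label{monge}
Among all matchings $M$ from $S$ to $T$, the integer
$\sum_{(x,y)\in M}(x-y)^2$ is minimal for the monotone matching and for no
other.
\end{claim}

We shall need many zigzags that have only short edges. Put
\[
h=\lceil2N^{1/3}\rceil,\qquad\text{so that}\qquad N\leq h^3/8.
\]

\begin{lemma}\label{many}
Let $N$ be sufficiently large, and let $J=\{z_0<z_1<\dots<z_{L+1}\}\subset X$
with $L\geq h$. Then $J$ contains at least $3^{L-h}$ zigzags from $z_0$ to
$z_{L+1}$ in which every edge $z_iz_j$ satisfies $|i-j|\leq6h$.
\end{lemma}

\begin{proof}
Call a word $\omega_1\dots\omega_L$ in the letters $1,0,-1$ \emph{good} if

(A) $|\omega_1+\dots+\omega_j|\leq h$ for all $j\leq L$, and
$\omega_1+\dots+\omega_L=0$;

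(B) among any $6h$ consecutive letters, each of the letters $1$ and $-1$ occurs
more than $h$ times.

Given a good word, put $\omega_0=1$, $\omega_{L+1}=-1$, and
\[
S=\{z_i:\omega_i=1\},\qquad T=\{z_i:\omega_i=-1\}.
\]
Then $|S|=|T|$, and $Z(S,T)$ goes from $z_0$ to $z_{L+1}$. Different words give
different zigzags. By (A), the sums $s_j=\omega_0+\dots+\omega_j$ lie in
$[1-h,1+h]$ for $0\leq j\leq L$.

An edge of $Z(S,T)$ joins $x_p=z_i$ to $y_r=z_j$, where $r\in\{p-1,p\}$.
Suppose that $|i-j|>6h$, so that (B) applies to the letters strictly between
positions $i$ and $j$. If $i<j$, then among $\omega_0,\dots,\omega_{j-1}$ there
are more than $p+h$ letters $1$ and exactly $r-1\leq p-1$ letters $-1$. This
gives $s_{j-1}>1+h$. If $j<i$, then among $\omega_0,\dots,\omega_{i-1}$ there
are exactly $p-1$ letters $1$ and more than $r+h\geq p-1+h$ letters $-1$. This
gives $s_{i-1}<-h$. Both are impossible, so all edges are as required.

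It remains to count good words. Let $Q$ be the matrix indexed by $-h,\dots,h$
with $Q_{ij}=1$ for $|i-j|\leq1$ and $Q_{ij}=0$ otherwise. The number of words
satisfying (A) is $(Q^L)_{00}$. The eigenvalues of the symmetric matrix $Q$ are
$1+2\cos\frac{\pi j}{2h+2}$, $1\leq j\leq2h+1$, and all of them exceed $-1$.
The largest one is
\[
\lambda=1+2\cos\frac{\pi}{2h+2}\geq3\left(1-\frac1{(h+1)^2}\right)
\geq3e^{-1/h^2},
\]
and its unit eigenvector has coordinates $(h+1)^{-1/2}\cos\frac{\pi i}{2h+2}$,
$|i|\leq h$. Since $L\leq h^3/8$, the spectral decomposition gives
\[
(Q^L)_{00}\geq\frac{\lambda^L}{h+1}-1\geq3^L\,\frac{e^{-h/8}}{h+1}-1.
\]

In a uniformly random word, the number of occurrences of a given letter in $6h$
given positions is binomial with mean $2h$. By Hoeffding's inequality \cite{H}
it is at most $h$ with probability at most $e^{-2h^2/(6h)}=e^{-h/3}$. So (B)
fails with probability at most $2Le^{-h/3}$. Using $h\leq L\leq h^3/8$, we see
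that the proportion of good words is at least
\[
\frac{e^{-h/8}}{h+1}-3^{-h}-\frac{h^3}{4}e^{-h/3},
\]
which exceeds $3^{-h}$ for large $h$.
\end{proof}

\section{Thresholds}

In this section we turn zigzags into types. As in the ``batched'' lower bounds
of \cite{Sau,ACGG}, we fix a small part of the data first and then choose the
remaining parts independently. The difficulty in our setting is that one fixed
part has to produce exponentially many thresholds for almost every pair of
points, and that no other matching may hide these thresholds.

\begin{defn}
Let $\Gamma$ be a non-oriented graph on $X$, and let $a,b\in X\setminus\{1,N\}$
be distinct non-adjacent vertices. A zigzag \emph{bypasses} $(a,b)$ if it is a
path in $\Gamma$ from $1$ to $N$ and contains neither $a$, nor $b$, nor any
neighbour of $a$ or $b$.
\end{defn}

\begin{thm}\label{thresholds}
Let $\Gamma$ be a non-oriented graph on $X$. Let $\mathcal P$ be a set of
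ordered pairs of distinct non-adjacent vertices from $X\setminus\{1,N\}$, which
does not contain a pair together with its reverse. For each
$(a,b)\in\mathcal P$ let $\mathcal Z(a,b)$ be a family of zigzags bypassing
$(a,b)$. Then there exist
\[
\prod_{(a,b)\in\mathcal P}\bigl(1+|\mathcal Z(a,b)|\bigr)
\]
generic metrics on $X$ with the following properties.

1) In each of them the $\binom N2$ distances are linearly independent over
$\mathbb Q$.

2) For any two of them there are $(a,b)\in\mathcal P$ and
$Z(S,T)\in\mathcal Z(a,b)$ such that their shortest matchings from
$S\cup\{a\}$ to $T\cup\{b\}$ are different.

In particular, these metrics have pairwise different types.
\end{thm}

\begin{proof}
We may assume that $\mathcal P$ is non-empty, so $N\geq4$. Put $K=N^3$. Call an
unordered pair of distinct points \emph{short} if it is an edge of $\Gamma$,
\emph{medium} if it is not short and contains $1$ or $N$, and \emph{long}
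otherwise. All pairs in $\mathcal P$ are long. Our metrics have the form
$\rho(x,y)=9K+w(x,y)$ for $x\ne y$, where $w$ is symmetric and
\begin{equation}\label{ranges}
w(x,y)\in
\begin{cases}
\bigl((x-y)^2,\ (x-y)^2+1/N\bigr)&\text{for short pairs},\\
(4K,\ 4K+1)&\text{for medium pairs},\\
(7K,\ 9K)&\text{for long pairs}.
\end{cases}
\end{equation}
We always choose the values of $w$ so that, together with the number $1$, they
are linearly independent over $\mathbb Q$. When the values are chosen one by
one, this excludes only countably many numbers at each step. Property 1) then
holds.

All distances lie in $(9K,18K)$, so $\rho$ is a strict metric. Different
matchings from $S$ to $T$ have different lengths, so $\rho$ is generic by
Theorem~\ref{known}. These matchings have equally many edges, and therefore we
may compare them by the weight $w(M)=\sum_{(x,y)\in M}w(x,y)$.

A matching has at most $N/2$ edges, and $w(x,y)>(x-y)^2$ for all pairs.
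Together with Claim~\ref{monge} this gives:

\smallskip
$(*)$ \textit{if all edges of a monotone matching are short, then its weight is
less than $K/2$, and it is the shortest matching between its two sets.}
\smallskip

\noindent Indeed, each short pair has weight less than $N^2$. Also, the weight
of this matching exceeds its sum of squares by less than $1$, while the sum of
squares of any other matching is larger by at least $1$.

Fix $w$ on all pairs that do not come from $\mathcal P$. Take
$(a,b)\in\mathcal P$ and a zigzag $Z=Z(S,T)=x_1y_1\dots x_my_m$ in
$\mathcal Z(a,b)$, so that $x_1=1$ and $y_m=N$. The pairs $\{a,N\}$ and
$\{1,b\}$ are medium, because $Z$ contains no neighbour of $a$ or $b$. Define
the \emph{threshold}
\[
\theta_{a,b}(Z)=w(a,N)+w(1,b)+\sum_{i=1}^{m-1}w(x_{i+1},y_i)
-\sum_{i=1}^mw(x_i,y_i).
\]
It involves only values that are already fixed. By $(*)$ it lies in
\[
(8K-K/2,\ 8K+2+K/2)\subset(7K,9K).
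\]
Different zigzags from $1$ to $N$ have different sets of edges. By linear
independence, the thresholds $\theta_{a,b}(Z)$, $Z\in\mathcal Z(a,b)$, are
distinct.

Consider two matchings from $S\cup\{a\}$ to $T\cup\{b\}$:
\begin{align*}
M'&=\{(a,b)\}\cup\{(x_i,y_i):1\leq i\leq m\},\\
M''&=\{(a,N),(1,b)\}\cup\{(x_{i+1},y_i):1\leq i<m\}.
\end{align*}
We claim that one of them is the shortest, whatever values in $(7K,9K)$ are
given to the pairs from $\mathcal P$. Let $M$ be any matching from
$S\cup\{a\}$ to $T\cup\{b\}$. If $M$ contains $(a,b)$, then $w(M)\geq w(M')$ by
$(*)$. If $M$ contains both $(a,N)$ and $(1,b)$, then $w(M)\geq w(M'')$, again
by $(*)$. In the remaining case $M$ contains edges $(a,y)$ and $(x,b)$ with
$x\in S$, $y\in T$, where $y\ne N$ or $x\ne1$. Neither edge is short, since $Z$
bypasses $(a,b)$. At least one of them is long, since $y\ne1$ and $x\ne N$.
Hence
\[
w(M)>4K+7K>9K+K/2>w(M'),
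\]
and the claim follows. As $w(M')-w(M'')=w(a,b)-\theta_{a,b}(Z)$, the shortest
matching is $M'$ if $w(a,b)<\theta_{a,b}(Z)$, and it is $M''$ if
$w(a,b)>\theta_{a,b}(Z)$.

For each $(a,b)\in\mathcal P$ the thresholds cut $(7K,9K)$ into
$1+|\mathcal Z(a,b)|$ open intervals. Select one of these intervals for every
pair and choose $w(a,b)$ in it. This gives the stated number of metrics. If two
selections differ at $(a,b)$, then some threshold $\theta_{a,b}(Z)$ separates
the two values of $w(a,b)$. So $M'$ is the shortest matching for one of the two
metrics, and $M''$ is the shortest for the other. This proves property 2). By
Theorem~\ref{known}, the graph $M'$ is admissible for exactly one of the two
metrics, so their types differ.
\end{proof}

\section{Counting the types}

We now prove Theorem~\ref{types}, beginning with the upper bound.

The idea is to encode a type by a lattice point in a small box. It is the idea
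behind the Chow parameters of a threshold function \cite{C} and behind the
polytopes of \cite{GKZ,SZ}, and it was used in \cite{ACGG} to count coherent
matching fields. We adapt it so that it covers non-generic metrics too.

Let $\rho$ be any metric on $X$. For every $\mu\in\mathcal B$ and every ordered
pair $e$ of distinct points, choose a thin graph $G_\rho(\mu,e)$ with boundary
$\mu$ and length $d_\rho(\mu)$. If $e\in U_\rho(\mu)$, choose it to contain
$e$. Then
\[
U_\rho(\mu)=\bigcup_eG_\rho(\mu,e).
\]
For $x<y$ let $c_\rho(x,y)$ be the total number of occurrences of the edges
$(x,y)$ and $(y,x)$ in the graphs $G_\rho(\mu,e)$, over all $\mu$ and $e$. It
is a non-negative integer less than $2N^23^N$.

Suppose that $c_\rho=c_{\rho'}$ for two metrics. Then
\[
\sum_{\mu,e}\rho\bigl(G_{\rho'}(\mu,e)\bigr)
=\sum_{x<y}c_{\rho'}(x,y)\rho(x,y)
=\sum_{x<y}c_{\rho}(x,y)\rho(x,y)
=\sum_{\mu,e}d_\rho(\mu).
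\]
Each term of the first sum is at least the corresponding term of the last sum,
so the corresponding terms are equal. Thus $G_{\rho'}(\mu,e)\subset
U_\rho(\mu)$ for all $\mu$ and $e$, that is,
$U_{\rho'}(\mu)\subset U_\rho(\mu)$. The opposite inclusion holds by symmetry.
By Lemma~\ref{thin} the two metrics have the same type. Consequently
\[
V(n)\leq\bigl(2N^23^N\bigr)^{\binom N2},
\]
which gives the upper bound in Theorem~\ref{types}.

\smallskip

For the lower bound let $N$ be large, and put $W=6h+2$. Join distinct points
$x,y$ by an edge of $\Gamma$ if
\[
|x-y|\leq W\qquad\text{or}\qquad|x-y|=2W+2.
\]
The edges of the second kind allow a zigzag to jump over the neighbours of a
point. Let $\mathcal P$ consist of the pairs $(a,b)$ for which each of the
numbers $a-1$, $b-a$, $N-b$ is at least $5W$. Such points $a,b$ are not
adjacent, and
\[
|\mathcal P|=\binom{N-15W+1}{2}\geq\frac{(N-15W)^2}{2}.
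\]

Fix $(a,b)\in\mathcal P$ and consider the three intervals of integers
\[
[1,\,a-W-1],\qquad[a+W+1,\,b-W-1],\qquad[b+W+1,\,N].
\]
The only neighbours of $a$ or $b$ in them are the four points $a\pm(2W+2)$ and
$b\pm(2W+2)$. None of these is an endpoint of an interval, and each interval
contains at most two of them. Remove these four points, and denote the
remaining sets by $J_1,J_2,J_3$. Each $J_r$ has at least $3W-3\geq h+2$ points,
and
\[
|J_1|+|J_2|+|J_3|=N-4W-6.
\]

By Lemma~\ref{many}, the set $J_r$ contains at least $3^{|J_r|-2-h}$ zigzags
from its first point to its last point whose edges $xy$ satisfy
$|x-y|\leq6h+2=W$. Choose one such zigzag in each $J_r$ and concatenate them.
The two connecting edges join $a-W-1$ to $a+W+1$ and $b-W-1$ to $b+W+1$, so
they belong to $\Gamma$. Hence the concatenation bypasses $(a,b)$. In this way
we obtain a family with
\[
|\mathcal Z(a,b)|\geq3^{N-4W-12-3h}\geq3^{N-5W}.
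\]
Theorem~\ref{thresholds} now yields
\[
\log_3V_g(n)\geq|\mathcal P|\,(N-5W)\geq\frac{(N-15W)^3}{2}.
\]
Since $W=O(n^{1/3})$, the proof of Theorem~\ref{types} is complete. \qed

\smallskip

The answer does not change if we forget the labels.

\begin{cor}
Up to isomorphism of face lattices, there are $3^{n^3/2+O(n^{7/3})}$ Lipschitz
polytopes of metric spaces with $n+1$ points. The same is true for generic
metric spaces.
\end{cor}

\begin{proof}
The faces of $\KR(X)$ are ordered by inclusion of the graphs $D(\alpha)$, so
the type determines the face lattice. This gives the upper bound. For a generic
metric the vertices of $\KR(X)$ are exactly the $N(N-1)$ points $e_{x,y}$
\cite[Corollary 1]{GP}. Its type is determined by the face lattice together
with the labelling of the vertices by pairs $(x,y)$. So one lattice accounts
for at most $(N(N-1))!=3^{O(n^2\log n)}$ generic types.
\end{proof}

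Theorem~\ref{types} leaves the second-order term undetermined. We do not know
whether the error $O(n^{7/3})$ in the lower bound can be reduced to
$O(n^2\log n)$.

\section{Regular triangulations of a product of simplices}\label{triang}

Let $X=A\sqcup B$ with $|A|=k$ and $|B|=l$. We label the vertices of
$\Delta^{k-1}\times\Delta^{l-1}$ by the pairs $(x,y)\in A\times B$ and lift them
to the heights $\rho(x,y)$. As explained in \cite[section 6]{GP}, this product
is a facet of the root polytope, and a generic metric triangulates it. We need
only the following direct description.

The cells of the regular subdivision are the sets of pairs on which
$g(x)+g(y)=\rho(x,y)$, where $g$ is a function on $X$ with
$g(x)+g(y)\leq\rho(x,y)$ on all of $A\times B$. If the heights are linearly
independent over $\mathbb Q$, such a set of pairs contains no cycle, and the
subdivision is a triangulation. By duality for the assignment problem, a
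matching from $S\subset A$ to $T\subset B$ lies in a cell if and only if it is
the shortest one; outside $S\cup T$ one takes $g$ negative enough. So the
triangulation determines all these shortest matchings.

\begin{proof}[Proof of Theorem~\ref{product}]
The upper bound is a direct consequence of the theory of secondary polytopes.
Every triangulation of the product has $\binom{k+l-2}{k-1}$ maximal simplices,
all of the same volume. Form the $k\times l$ matrix that records how many of
them contain each vertex. This matrix determines a regular triangulation, and
its row and column sums are the same for all triangulations
\cite[Chapter 7]{GKZ}. So it is determined by $(k-1)(l-1)$ entries, each of
which lies between $1$ and $\binom{k+l-2}{k-1}$.

For the lower bound we first show that
\begin{equation}\label{blocks}
\log R\bigl(q(s+1),q(t+1)\bigr)\geq(q-2)^2(q-3)\,st\,\log\binom{s+t}{s}
\end{equation}
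for all integers $q\geq4$ and $s,t\geq1$.

Take $N=q(s+t+2)$ and cut $X$ into $q$ consecutive blocks of $s+t+2$ points. In
each block assign the first $s+1$ points to $A$ and the last $t+1$ points to
$B$. Call the first and the last point of a block its \emph{ends}, and the
other points \emph{inner}. Two points are adjacent in $\Gamma$ if they lie in
the same block or if both are ends. Let $\mathcal P$ consist of the pairs of
inner points $a\in A$, $b\in B$ that lie in two different blocks, neither of
which is the first or the last block. Then $|\mathcal P|=(q-2)(q-3)st$.

Fix $(a,b)\in\mathcal P$. In each of the $q-2$ blocks containing neither $a$
nor $b$, put the first point into $S$ and the last point into $T$. Then add
some inner points of $A$ from this block to $S$, and equally many inner points
of $B$ from this block to $T$. For one block this can be done in
$\sum_r\binom sr\binom tr=\binom{s+t}{s}$ ways. The zigzag $Z(S,T)$ is a
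concatenation of zigzags lying in single blocks, and its connecting edges join
ends. Since $a$ and $b$ have neighbours only in their own blocks, $Z(S,T)$
bypasses $(a,b)$.

Apply Theorem~\ref{thresholds} to these families of $\binom{s+t}{s}^{q-2}$
zigzags. In all cases $S\cup\{a\}\subset A$ and $T\cup\{b\}\subset B$. By
properties 1) and 2), the resulting metrics define pairwise different regular
triangulations. This proves \eqref{blocks}.

A regular triangulation of a face extends to a regular triangulation of the
whole product, by a generic choice of the remaining heights. Hence $R(k,l)$ is
non-decreasing in both arguments. We may assume that $k$ is large, since for
bounded $k$ the lower bound is trivial once $C$ is large. Put
\[
\varepsilon=\sqrt{\frac{\log k}{k}},\qquad q=\lceil1/\varepsilon\rceil,\qquad
s=\lfloor k/q\rfloor-1,\qquad t=\lfloor l/q\rfloor-1.
\]
Then $qs\geq(1-2q/k)k$ and $qt\geq(1-2q/k)l$, and each of $1/q$, $q/k$,
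$(q\log k)/k$ is $O(\varepsilon)$.

The function $H(u,v)=(u+v)\log(u+v)-u\log u-v\log v$ is increasing in both
variables and homogeneous of degree one. For positive integers it satisfies
\[
H(u,v)-\log(u+v+1)\leq\log\binom{u+v}{u}\leq H(u,v).
\]
Also $H(k,l)\geq k\log(1+l/k)$, while $l\geq k$ gives
$\log(k+l)\leq(1+\log_2k)\log(1+l/k)$. Therefore
\[
q\log\binom{s+t}{s}\geq H(qs,qt)-q\log(k+l)\geq(1-O(\varepsilon))H(k,l).
\]
Substituting this into \eqref{blocks}, we get
\[
\log R(k,l)\geq(1-O(\varepsilon))\,kl\,H(k,l)
\geq(1-O(\varepsilon))\,kl\log\binom{k+l}{k},
\]
with absolute implied constants.
\end{proof}

Santos \cite{Sa} proved that $\log R(k,l)\leq k(k-1)(l-1)\log(ekl/2)$ and
suggested that the true order is $kl\log(kl)$. Gordon and Petrov \cite{GP} gave
a lower bound of order $kl$. Allamigeon, Chen, Gaubert and Goaoc
\cite[Corollary 1.2]{ACGG} showed that for each fixed $k\geq2$
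\begin{equation}\label{fixed}
R(k,l)=l^{(k-1)^2l+o(l)},\qquad l\to\infty,
\end{equation}
so that the order suggested by Santos cannot hold uniformly.
Theorem~\ref{product} covers the complementary range $k\to\infty$. Together the
two results give one formula for all products of two simplices.

\begin{cor}
As $l\to\infty$, uniformly in $2\leq k\leq l$,
\[
\log R(k,l)=(1+o(1))\,(k-1)(l-1)\log\binom{k+l-2}{k-1}.
\]
\end{cor}

\begin{proof}
Any sequence of pairs $(k,l)$ with $l\to\infty$ has a subsequence along which
$k$ is constant or $k\to\infty$. In the first case the formula follows from
\eqref{fixed}, and in the second from Theorem~\ref{product}.
\end{proof}

\end{document}
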